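# Quadratic and exponential enhancement of the localization length for two interacting particles in a dilute random chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** An on-site interaction has long been predicted to raise the localization length $\xi_2$ of a particle pair to the square of the single-particle length $\lambda_1$. Numerical studies have mostly found slower growth. We prove that in a chain with dilute, independently placed impurities, every nonzero Hubbard interaction gives $\xi_2\gtrsim\lambda_1^2/\ln^3\lambda_1$. If the impurities keep apart from each other, $\xi_2$ is exponentially large in $\lambda_1$. Both bounds hold for most impurity strengths in an interval and most energies in a narrow window. They rest on the fact that an impurity of suitable strength transmits a bound pair without reflection.

## 1 Introduction

A basic question about disordered solids is whether an interaction can help particles to cross a medium that localizes each of them. Its simplest version concerns two interacting particles (TIP) on $\mathbb Z$,
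$$H=H_0+U\sum_x|x,x\rangle\langle x,x|,\qquad H_0=h\otimes1+1\otimes h,\qquad h=A+V. \tag{1}$$
Here $(Af)(x)=f(x+1)+f(x-1)$ and $V$ is a random potential. Multiplication by $(-1)^{x+y}$ reverses the sign of the hopping. It also reduces $U<0$ to $U>0$ through $(U,V,E)\to(-U,-V,-E)$, so we take $U>0$. After work of Dorokhov [1], Shepelyansky [2] and Imry [3] predicted $\xi_2\propto\lambda_1^2$.

The evidence has been numerical or heuristic, and mostly concerns box-distributed $V$ at pair energy $E=0$. Römer, Leadbeater and Schreiber [4] obtained an exponent $1.4\pm0.2$ from the interaction matrix elements, and exponents up to about $1.5$ by decimation. Other studies disagree about the exponent [5–8]. The largest computation known to us reaches $\xi_2\approx16\lambda_1$ and finds subquadratic growth [9]. The two-dimensional transition supported in [4] has since been attributed to finite-size effects [10]. Rigorous work establishes localization at strong disorder or weak interaction [11–13]. We know of no published proof that (1) makes $\xi_2/\lambda_1$ unbounded for any family of independent, identically distributed potentials.

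In this paper we prove lower bounds on $\xi_2$ for $V=v1_X$, where $X\subset\mathbb Z$ is a random set of impurities. We treat two ensembles.

- **Independent impurities.** Each site belongs to $X$ independently with probability $p$.
- **Separated impurities.** The chain is divided into independent blocks of $d$ sites. A block has no impurity, one on its first site, or one on its second site, each with probability $1/3$.

Let $\gamma_1(E)$ be the Lyapunov exponent of $h$. We compare with the *largest* single-particle length, $\lambda_1=\sup_E1/\gamma_1(E)$. As in [4,5,9], the pair length is defined by the Green function between doubly occupied sites, here on the infinite chain:
$$G_L(z,v)=\langle L,L|(z-H)^{-1}|0,0\rangle,\qquad \frac1{\xi_2(E,v)}=\liminf_{L\to\infty}\frac1L\,\mathbb E\ln^-|G_L(E+i0,v)| .$$
We write $\ln^\pm x=\max(0,\pm\ln x)$. Using $-\ln$ instead of $\ln^-$ could only decrease the decay rate. The letters $c,C$ denote positive constants that depend only on $U$.

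**Theorem 1.** *For every $U>0$ there are a compact interval $I$ of positive length and an analytic function $E_*:I\to(4,\sqrt{U^2+16})$ with the following properties. Let $\langle\cdot\rangle_\eta$ be the Lebesgue mean over the window $\{(E,v):v\in I,\ |E-E_*(v)|\le\eta\}$.*

*(a) For independent impurities and small $p$, we have $c/p\le\lambda_1\le C/p$ for all $v\in I$, and*
$$\langle1/\xi_2\rangle_\eta\le Cp^2\ln^3(1/p),\qquad\eta=p^2 .$$

*(b) For separated impurities and large $d$, we have $cd\le\lambda_1\le Cd$ for all $v\in I$, and*
$$\langle1/\xi_2\rangle_\eta\le Cd\,e^{-cd},\qquad\eta=e^{-cd}.$$

By Markov's inequality, outside a fraction $\delta$ of the window,
$$\xi_2\ge c\,\delta\,\frac{\lambda_1^2}{\ln^3\lambda_1}\quad\text{in case (a)},\qquad\qquad\xi_2\ge c\,\delta\,e^{c\lambda_1}\quad\text{in case (b)}. \tag{2}$$
The interaction and the observable are those of [4], but the disorder is binary and the energy lies in the band of bound pairs. We make no claim about box disorder at $E=0$.

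Both bounds follow from an estimate that holds for every arrangement of impurities.

**Theorem 2.** *Let $X\subset\mathbb Z$ be arbitrary, let $\eta$ be small and let $L\ge1/\eta$. Let $N$ be the number of points of $X\cap[0,L]$ that have another point of $X$ within distance $C\ln(1/\eta)$. Then*
$$\big\langle\ln^-|G_L(E+i0,v)|\big\rangle_\eta\le C\big[\eta L\ln(1/\eta)+(N+1)\ln^2(1/\eta)\big].$$

Isolated impurities thus cost almost nothing, because the pair passes them without reflection at $E_*(v)$. The mechanism resembles that of the random dimer model [14], with the internal structure carried by the moving pair rather than by the scatterer. Localization of bound pairs was studied semiclassically in [15], and nearly perfect transmission of a pair through a weak link was found in [16].

Our starting point for one impurity is the discovery by Zhang, Braak and Kollar [17] that the odd states have Bethe form and that an odd bound state appears at $v=U/2$. The even states do not have Bethe form, and Section 2 controls them by a monotonicity argument. Section 3 proves a sharp upper bound on $|G_L|$ at complex parameters. Section 4 turns it into a lower bound by subharmonicity, in the spirit of Herman [18].

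We first set up the decimation onto doubly occupied sites. Let $H^F$ be the restriction of $H_0$ to $\{x>y\}$, which describes two free fermions. Put $T\delta_x=\delta_{(x+1,x)}+\delta_{(x,x-1)}$. The Schur complement formula gives
$$G_L=(\Lambda-U)^{-1}(L,0),\qquad\Lambda=\Lambda_X(z,v)=z-2V-2T^*(z-H^F)^{-1}T. \tag{3}$$
The operator $\Lambda$ does not depend on $U$. Set $v_0=U/2$ and $E_0=\sqrt{U^2+16}$, and for small $c_0$ define
$$\mathcal D=\{|z-E_0|<c_0,\ |v|<v_0+c_0\},\qquad\mathcal D_+=\mathcal D\cap\{\operatorname{Im}z>\max(0,4\operatorname{Im}v)\}.$$
On $\mathcal D_+$ the resolvents of $H$ and $H^F$ have norm at most $2/\operatorname{Im}z$.

With at most one impurity, $\operatorname{Re}h$ has at most one eigenvalue above $2$. Hence $\operatorname{Re}H^F\le2+\sqrt{4+|v|^2}$, which stays below $\operatorname{Re}z-c$ on $\mathcal D$. Conjugation with an exponential weight (the Combes–Thomas argument) shows that $\Lambda$ is then holomorphic on $\mathcal D$, with $|\Lambda(x,y)|\le Ce^{-\alpha|x-y|}$ for some $\alpha>0$. For $X'\subset X$ with $|X'|\le1$, the resolvent identity gives
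$$\|(\Lambda_X-\Lambda_{X'})(x,\cdot)\|_2\le C\,\|(z-H^F_X)^{-1}\|\,e^{-\alpha\operatorname{dist}(x,X\setminus X')}. \tag{4}$$

The clean operator $\Lambda_0=\Lambda_\emptyset$ is a convolution with symbol $\omega(k)=\sqrt{z^2-16\cos^2(k/2)}$. The operator $\Lambda_0+U$ has an exponentially decaying inverse. Multiplying by it gives a nearest-neighbour operator plus a perturbation:
$$J:=\tfrac14(\Lambda_0+U)(\Lambda-U)=J_0+B,\qquad J_0=\zeta+\zeta^{-1}-A,\qquad B=\tfrac14(\Lambda_0+U)(\Lambda-\Lambda_0).$$
Here $\zeta+\zeta^{-1}=(z^2-U^2-8)/4$. On $\mathcal D_+$ we choose the root with $|\zeta|<1$. Then $|\zeta|\le e^{-c\operatorname{Im}z}$ and $\|J^{-1}\|\le C/\operatorname{Im}z$.

For $X=\{0\}$, the kernels of $\Lambda-\Lambda_0$ and $B$ are $O(e^{-\alpha(|x|+|y|)})$ once $\alpha$ is small enough. We fix such an $\alpha$. Since $\zeta\to1$ as $z\to E_0$, we can then shrink $c_0$ so that $|\zeta|\ge e^{-\alpha/400}$.

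## 2 Reflectionless transmission through one impurity

In this section $X=\{0\}$. On $\mathcal D_+$ the sequence $f_{\rm sc}=\zeta^x-J^{-1}B\zeta^x$ solves $Jf_{\rm sc}=0$. Since $J_0^{-1}(x,y)=\zeta^{|x-y|}/(\zeta^{-1}-\zeta)$,
$$f_{\rm sc}(x)=O(e^{-\alpha|x|/2})+\begin{cases}\zeta^x+r\zeta^{-x},&x<0,\\ t\,\zeta^x,&x\ge0.\end{cases} \tag{5}$$
It is the only solution of this form, because $J$ is injective on $\ell^2$. The amplitudes $r$ and $t$ are holomorphic, and $t=1$ at $v=0$.

**Proposition 3.** *There is a real-analytic function $E_*$ near $v_0$ with $E_*(v_0)=E_0$ and $E_*'<0$ such that the following holds for $v$ slightly above $v_0$. The solution (5) continues holomorphically to a neighbourhood of $(E_*(v),v)$, and at that point $r=0$ and $|t|=1$.*

### Explicit solutions

For real $(E,v)\in\mathcal D$ with $E<E_0$, define $K,\kappa>0$ by
$$E=4\cosh\kappa\cos(K/2),\qquad U=4\sinh\kappa\cos(K/2).$$
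Then $\zeta+\zeta^{-1}=2\cos K$. Put
$$\gamma=\kappa+iK/2,\qquad s=2\sinh\gamma=\tfrac12\big(U+iE\tan(K/2)\big),\qquad w=1-v/s,\qquad\sigma=\sin^2(K/2).$$
Let $\varphi(y)=e^{\gamma y}$ for $y\le0$ and $\varphi(y)=we^{\gamma y}+(1-w)e^{-\gamma y}$ for $y\ge0$. Then $h\varphi=2\cosh\gamma\,\varphi$. Define $\Psi(x,y)=e^{-\bar\gamma x}\varphi(y)$ for $x\ge|y|$, and extend it by $\Psi(y,x)=\Psi(x,y)$ and $\Psi(-x,-y)=\overline{\Psi(x,y)}$.

The extension equals $e^{-\bar\gamma x+\gamma y}$ on the whole quadrant $x\ge0\ge y$. Therefore $(H-E)\Psi=0$ off the diagonal. At $(x,x)$ with $x\ge1$, the operator $H-E$ multiplies the term $e^{-\bar\gamma x+\gamma y}$ by $U-s-\bar s=0$ and the term $e^{-\bar\gamma x-\gamma y}$ by $U+s-\bar s=2s$. At the origin it gives $2v$. As $\Psi$ is bounded, its diagonal $\phi(x)=\Psi(x,x)$ satisfies
$$(U-\Lambda)\phi=2v\,e^{-2\kappa|x|},\qquad\phi(x)=\overline{\phi(-x)}=we^{iKx}+(1-w)e^{-2\kappa x}\quad(x\ge0). \tag{6}$$
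Thus $\operatorname{Im}\phi$ is an odd solution of $(\Lambda-U)f=0$, of the type found in [17].

Now fix $(E,v)=(E_0,v_0)$ and write $U=4\sinh\kappa_0$ and $m(x)=e^{-2\kappa_0|x|}$. The function $\sqrt m$ is the bound state of $h$, with energy $E_0/2$. Apply (6) with the interaction $\sqrt{U^2+16\sigma}$ in place of $U$, and expand in $K$. We have
$$w=\frac{iE_0K}{2U}+\frac{E_0^2+8}{U^2}\,\sigma+O(K^3),\qquad\kappa=\kappa_0+\frac{E_0}{2U}\,\sigma+O(K^4).$$
The orders $K^0$, $K^1$ and $K^2$ give
$$\Lambda m=0,\qquad(\Lambda-U)f_o=0,\qquad(\Lambda-U)\vartheta=-\Big(\frac4{E_0}+\frac U2|x|\Big)m, \tag{7}$$
where
$$f_o=\operatorname{sgn}(x)(1-m),\qquad\vartheta=|x|-\ell+\Big(\ell+\frac{|x|}2\Big)m,\qquad\ell=\frac{E_0^2+8}{2E_0U}.$$

### Monotonicity and the even sector

We stay at $(E_0,v_0)$. For $x\ne y$ and $n\ne0$, put $\mu(x,y)=-\Lambda(x,y)$ and $\mu_0(n)=-\Lambda_0(n,0)$. Expanding the square root $\omega$ shows that $\mu_0(n)=\mu_0(-n)>0$.

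**Lemma 4.** *The ratio $\mu(x,y)/m(x)$ is positive. It is strictly increasing in $x$ for $x<y$ and strictly decreasing for $x>y$.*

*Proof.* By reflection it suffices to take $x<y$. Let $\Gamma(i,j)$ be the element of $(E-H^F)^{-1}$ between $(i+1,i)$ and $(j+1,j)$. By (3), $\mu(x,y)$ is twice the sum of $\Gamma(i,j)$ over $i\in\{x-1,x\}$ and $j\in\{y-1,y\}$.

First let $E>E_0$ and $g=(E/2+i\tau-h)^{-1}$. Then $(E-H_0)^{-1}=\frac1{2\pi}\int g\otimes\bar g\,d\tau$, and antisymmetrization gives
$$\Gamma(i,j)=\frac1{2\pi}\int\big(g_{i+1,j+1}\,\bar g_{ij}-g_{i+1,j}\,\bar g_{i,j+1}\big)\,d\tau .$$
For $k\le l$ write $g_{kl}=u_ku'_l$, where $u$ and $u'$ solve the one-particle equation and decay at $-\infty$ and $+\infty$ respectively. That equation implies
$$\operatorname{Im}(u_{i+1}\bar u_i)=\tau\sum_{k\le i}|u_k|^2,\qquad\operatorname{Im}(u'_{j+1}\bar u'_j)=-\tau\sum_{l>j}|u'_l|^2 .$$
Taking the real part of the integrand, we obtain for $i<j$
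$$\Gamma(i,j)=\frac1\pi\int\tau^2\sum_{k\le i}\sum_{l>j}|g_{kl}|^2\,d\tau. \tag{8}$$
For $i=j$, the Wronskian relation $u_{i+1}u'_i-u_iu'_{i+1}=1$ adds the term $\bar g_{i,i+1}$ to the integrand. Its integral vanishes by closing the contour, so (8) holds for $i=j$ too. The factor $\tau^2$ cancels the bound-state pole of $g$, so (8) persists at $E=E_0$.

The ratio $u_k/u_{k+1}$ is the diagonal resolvent element at $k$ of $h$ restricted to $(-\infty,k]$. This restriction has spectrum below $E_0/2$. By the spectral theorem, the modulus of the ratio for $\tau\ne0$ is strictly less than its value at $\tau=0$. Hence, for $k\le x$,
$$\Big|\frac{u_k}{u_{k+1}}\Big|^2<\frac{m(k)}{m(k+1)}\le\frac{m(x)}{m(x+1)}.$$
So $|g_{kl}|^2/m(x)<|g_{k+1,l}|^2/m(x+1)$ for $k\le x<l$. Inserting this in (8) proves the lemma. ∎

**Lemma 5.** *(i) $\Lambda\ge U$ on the orthogonal complement of $m$.*

*(ii) The equation $\Lambda f=Uf$ has no nonzero even solution that tends exponentially fast to a constant.*

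*Proof.* Let $f$ be real and bounded with $\Lambda f=U'f$. Put $F=f/m$ and $\nabla F(j)=F(j+1)-F(j)$. Regard $q(x,y)=\mu(x,y)m(y)/m(x)$ as a jump rate, and let $R(x,j)$ be the total rate of jumps from $x$ across the bond $(j,j+1)$. Since $\Lambda m=0$,
$$U'F(x)=\sum_yq(x,y)\big(F(x)-F(y)\big)=\sum_{j<x}R(x,j)\nabla F(j)-\sum_{j\ge x}R(x,j)\nabla F(j).$$
The sums converge absolutely because $|\nabla F|\le C\|f\|_\infty/m$. Subtracting the equations at $i+1$ and $i$ gives
$$(k_i-U')\nabla F(i)=\sum_{j\ne i}k_{ij}\nabla F(j),$$
where $k_i=R(i,i)+R(i+1,i)$ and $k_{ij}=\operatorname{sgn}(j-i)\,[R(i+1,j)-R(i,j)]$. Lemma 4 implies $k_{ij}>0$.

The function $F_o=f_o/m$ satisfies this equation with $U'=U$, and $\nabla F_o$ is positive and comparable to $1/m$. Put $\varrho_j=\nabla F(j)/\nabla F_o(j)$ and $\pi_{ij}=k_{ij}\nabla F_o(j)/\nabla F_o(i)$. Then
$$\sum_{j\ne i}\pi_{ij}=k_i-U,\qquad(U-U')\varrho_i=\sum_{j\ne i}\pi_{ij}(\varrho_j-\varrho_i). \tag{9}$$

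(i) The essential spectrum of $\Lambda$ is the range $[U,E_0]$ of $\omega$. If $f\in\ell^2$ and $U'<U$, then $\varrho_j\to0$, and (9) forbids a positive maximum or a negative minimum. So $\varrho=0$ and $f$ is a multiple of $m$.

(ii) Now $U'=U$ and $\varrho_{-1-j}=-\varrho_j$. As $j\to+\infty$, $\varrho_j$ tends exponentially fast to a limit $\varrho_\infty$, which we may take nonnegative. Suppose $\varrho\not\equiv0$. By (9) it has no maximum, so $\nu_j=\varrho_\infty-\varrho_j$ is positive, and
$$\sum_{n\ne0}\pi_{i,i+n}\,\frac{\nu_{i+n}}{\nu_i}=k_i-U. \tag{10}$$

As $x\to+\infty$ we have $q(x,x+n)\to\mu_0(n)e^{-2\kappa_0n}$, with a summable bound for $n>0$. The total rate from $x$ is $\Lambda(x,x)$, which tends to $U+\sum_n\mu_0(n)$. Write each rate across a bond on the left as the total rate minus the remaining rates. This yields
$$\pi_{i,i+n}\to\mu_0(n),\qquad k_i-U\to\sum_n\mu_0(n)\qquad(i\to+\infty).$$
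By (10), the ratios $\nu_{i\pm1}/\nu_i$ are bounded for $i\ge1$. Since $\nu$ decays exponentially, $M^{-1}\ln\nu_M\to-b$ along a subsequence, with $0<b<\infty$. The mean of $\ln(\nu_{i+n}/\nu_i)$ over $1\le i\le M$ then tends to $-bn$. Averaging (10) and using the inequalities of Jensen and Fatou gives
$$\sum_n\mu_0(n)e^{-bn}\le\sum_n\mu_0(n).$$
This is impossible because $\mu_0$ is even and positive. Hence $\varrho\equiv0$ and $f$ is a multiple of $m$. Since $\Lambda m=0$, we get $f=0$. ∎

We can now construct the even solution near $(E_0,v_0)$. Let $\mathcal B$ be the Banach space of even sequences that are $O(e^{-\alpha|x|/2})$. The map
$$\mathbb C\times\mathcal B\to\mathcal B,\qquad(\ell_e,\chi)\mapsto J(-\ell_e\cos Kx+\chi)$$
is holomorphic in $(z,v)$, since $\cos Kx$ is a polynomial in $\cos K$.

At $(E_0,v_0)$, the operator $J_0=2-A$ maps $\mathcal B$ bijectively onto its sequences of zero sum, and $B$ is compact. So the map is Fredholm of index zero. It is injective by Lemma 5(ii), and therefore invertible near this point. We obtain an even solution of $Jf=0$,
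$$f_e=\frac{\sin K|x|}{\sin K}-\ell_e(z,v)\cos Kx+\chi, \tag{11}$$
which is holomorphic in $(z,v)$ and real for real parameters.

**Lemma 6.** *At $(E_0,v_0)$ we have $\ell_e<E_0/(2U)$.*

*Proof.* We use $\vartheta$ as the trial function in a variational bound for the scattering length, as in [19]. Let $\vartheta'$ be $\vartheta$ minus the multiple of $m$ that makes it orthogonal to $m$. The solution $f_e$ is also orthogonal to $m$, because $\Lambda m=0$. So $W=\vartheta'-f_e$ is orthogonal to $m$, and it tends exponentially fast to $\ell_e-\ell$. By (7),
$$(\Lambda-U)W=S:=-\tfrac U2\,(|x|-\bar x)\,m,\qquad\bar x=\frac{\sum|x|m^2}{\sum m^2}.$$

Multiply $W$ by a smooth cutoff on the scale $M$. The quadratic form of $\Lambda-U$ on the product is $\langle W,S\rangle+O(1/M)$, and the overlap of the product with $m$ tends to zero. Lemma 5(i) gives $\langle W,S\rangle\ge0$.

Green's identity, together with $\omega(k)=U+2k^2/U+O(k^4)$, gives
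$$\langle f_e,S\rangle=\lim_{M\to\infty}\sum_{|x|\le M<|y|}\mu(x,y)\big[W(x)f_e(y)-f_e(x)W(y)\big]=2(\ell_e-\ell)\sum_{n\ge1}n^2\mu_0(n)=\frac4U(\ell_e-\ell).$$
Combining the two relations,
$$\ell_e\le\ell-\frac{U^2}8\sum_x\vartheta(x)\,(|x|-\bar x)\,m(x).$$

Put $\theta=E_0/U=\coth\kappa_0$. Then
$$\sum m=\theta,\qquad\sum|x|m=\frac{\theta^2-1}2=\frac8{U^2},\qquad\sum x^2m=\frac{8\theta}{U^2},\qquad\ell=\frac{3\theta^2-1}{4\theta}.$$
The part $(\ell+|x|/2)m$ of $\vartheta$ contributes $\frac12\sum(|x|-\bar x)^2m^2\ge0$ to the sum. The part $|x|-\ell$ contributes $8(\theta-\ell)/U^2+\bar x(\theta^2+1)/4$. Therefore $\ell_e\le2\ell-\theta=(\theta^2-1)/(2\theta)<\theta/2$. ∎

*Proof of Proposition 3.* Take real parameters near $(E_0,v_0)$ with $E<E_0$. The solutions $f_e$ and $\operatorname{Im}\phi$ continue holomorphically, and each contains $\zeta^{-|x|}$ with a nonzero coefficient. A linear combination of them therefore has the form (5), and it continues $f_{\rm sc}$.

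Suppose that $\operatorname{Re}w=\ell_e\sin K\operatorname{Im}w$. By (6) and (11), the solution $-(\sin K\operatorname{Im}w)f_e+i\operatorname{Im}\phi$ is then asymptotic to $we^{iKx}$ at $+\infty$ and to $\bar we^{iKx}$ at $-\infty$. This solution and its conjugate show that $r=0$ and $|t|=1$.

Multiplied by $|s|^2$, the condition reads
$$\frac U2(v_0-v)+\frac{E^2\sigma}{4(1-\sigma)}=\ell_e(E,v)\,vE\sigma,\qquad\sigma=\frac{E_0^2-E^2}{16}.$$
The implicit function theorem gives the analytic solution
$$v=v_0+E_0\Big(\frac{E_0}{2U}-\ell_e(E_0,v_0)\Big)\sigma+O(\sigma^2).$$
The coefficient of $\sigma$ is positive by Lemma 6. Inverting gives $E_*(v)$ with $E_*'<0$. ∎

## 3 Decay of the TIP Green function at complex parameters

Fix a compact interval $I'$ slightly above $v_0$, and a compact interval $I$ of positive length in its interior. For a small fixed $c_1$ let
$$Q=\{v:\ \operatorname{Re}v\in I',\ -c_1\le\operatorname{Im}v\le-\eta\}.$$
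We consider two sets of parameters:

- **(A)** a fixed compact subset of $\Omega=\{(z,v)\in\mathcal D_+:t\ne0\}$, to be chosen in Section 4;
- **(B)** the points $(E_*(v)+\Delta,\,v)$ with $v\in Q$ and $|\Delta|\le\eta^4$.

Because $E_*'<0$, we have $\operatorname{Im}z\asymp|\operatorname{Im}v|$ on (B), so (B) lies in $\mathcal D_+$. Let $D=\lceil C_1\ln(1/\eta)\rceil$ with $C_1$ large, and put $\varepsilon=e^{-\alpha D/40}\le\eta^{10}$. On both sets (5) holds uniformly, and
$$\operatorname{Im}z\ge c\eta,\qquad|\zeta-\zeta^{-1}|\ge c,\qquad\big|\ln|t|\big|\le C\operatorname{Im}z,\qquad|r||\zeta|^{D}\le C\eta^4. \tag{12}$$
On (A) the last bound holds because $|\zeta|\le1-c$. On (B) it holds because $r$ vanishes on the complexified curve $z=E_*(v)$.

From now on $X$ is arbitrary. Let $n=|X\cap[0,L]|$, and let $N$ count the points of $X\cap[0,L]$ with another impurity within distance $2D$.

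**Proposition 7.** *On (A) and (B), for small $\eta$,*
$$|G_L|\le|\zeta|^L\,|t|^n\,e^{\mathcal E},\qquad\mathcal E=\eta L+CD(N+1).$$

To prove this we divide the chain into cells. Choose a maximal set of *cuts* $y_1<\dots<y_M$ in $[0,L]$ that are at distance at least $D$ from each other and from $X\cup\{0,L\}$. The cells are $\mathcal C_i=(y_i,y_{i+1}]$, with $y_0=-\infty$ and $y_{M+1}=\infty$. Let $P_i$ project onto $\mathcal C_i$. A cell is *good* if it is finite and contains at most one impurity, and *bad* otherwise.

By maximality, a cell containing $k$ points of $X\cap[0,L]$ has at most $2D(k+1)$ sites in $[0,L]$, and consecutive ones among those points are less than $2D$ apart. Good cells therefore have length at most $4D$. The bad cells number at most $N+2$. Together they contain at most $N+2$ points of $X\cap[0,L]$ and at most $CD(N+1)$ sites of $[0,L]$.

For a good cell, let $B_i$ be the operator $B$ of the configuration $X\cap\mathcal C_i$.

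**Lemma 8.** *We have $\|P_iBP_j\|\le\varepsilon^{2|i-j|}$ for $i\ne j$, and $\|P_i(B-B_i)\|\le\varepsilon^2$ for good cells.*

*Proof.* The second bound follows from (4), because $\mathcal C_i$ is at distance at least $D$ from the other impurities.

For the first, let $\rho(x,y)$ count the bonds between $x$ and $y$ that lie within $D/2$ of a cut. Let $g=(z/2+\tau-h)^{-1}$ with $\tau\ge0$, and let $g_S$ be the corresponding resolvent on an interval $S$. All these resolvents have norm at most $C/\eta$. For $x<y$ and $a\le b$, the resolvent identity gives
$$g(x,y)=g(x,x)\prod_{k=x+1}^yg_{[k,\infty)}(k,k),\qquad\prod_{k=a}^bg_{[k,\infty)}(k,k)=g_{[a,\infty)}(a,b).$$
The product over any interval is thus at most $C/\eta$. If $[a,b]$ contains no impurity and $a<b$, the product equals $g_{[a,b-1]}(a,b-1)\,g_{[a,\infty)}(b,b)$. This is at most $C\eta^{-1}e^{-\alpha(b-a)}$, because $\operatorname{Re}z/2>2+c$.

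Split the first product at the ends of the neighbourhoods of the cuts. There are at most $C(1+\rho/D)$ pieces, so for large $C_1$
$$|g(x,y)|\le\eta^{-C}e^{-\alpha\rho(x,y)/2}.$$

Now use
$$(z-H_0)^{-1}=\frac i{2\pi}\int_{\mathbb R}(z/2+\tau-h)^{-1}\otimes(z/2-\tau-h)^{-1}\,d\tau .$$
For bounded $\tau$, one factor obeys the last estimate and the other is at most $C/\eta$. For large $|\tau|$, the Neumann series gives an integrable bound with exponential decay. Antisymmetrizing, we get $|\Lambda(x,y)|\le\eta^{-C}e^{-\alpha\rho(x,y)/2}$.

The Combes–Thomas argument also gives $|\Lambda(x,y)|\le C\eta^{-1}e^{-c\eta|x-y|}$. Both bounds hold for $\Lambda_0$ too. Their geometric mean with (4) for $X'=\emptyset$ is
$$|(\Lambda-\Lambda_0)(x,y)|\le\eta^{-C}\exp\Big(-\frac\alpha6\big[\operatorname{dist}(x,X)+\rho(x,y)\big]-c\eta|x-y|\Big).$$
The exponent is Lipschitz in $x$ with constant below $\alpha/2$, so the same bound holds for $B$. For $x\in\mathcal C_i$ and $y\in\mathcal C_j$, the bracket is at least $|i-j|D/3$. Schur's test gives the claim for large $C_1$. ∎

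*Proof of Proposition 7.* If there is no cut, then $L\le CD(N+1)$ and the bound $|G_L|\le C/\eta$ suffices. Otherwise let $f=(\Lambda-U)^{-1}\delta_0$. It solves $Jf=S$, where now $S=\frac14(\Lambda_0+U)\delta_0$, and $\|P_iS\|\le\varepsilon^{2i}$ for $i\ge1$.

Define amplitudes at the cuts by $f(y_i+k)=a_i\zeta^k+b_i\zeta^{-k}$ for $k=0,1$. Define a nonincreasing envelope by
$$Y_0=1+\|f\|\le C/\eta,\qquad Y_i=\max\big(\|1_{[y_i,\infty)}f\|,\ \varepsilon Y_{i-1}\big).$$
Then $|a_i|+|b_i|\le CY_i$, $Y_i\ge\varepsilon^i$ and $\|P_jf\|\le\varepsilon^{-\max(i-j,0)}Y_i$.

*Step 1: the amplitudes control the envelope.* Let $\chi=1_{(y_i,\infty)}$. Then $J\chi f=\chi S+[J,\chi]f$. By Lemma 8 this has norm at most $C(|a_i|+|b_i|+\varepsilon Y_i)$. Since $\|J^{-1}\|\le C/\eta$,
$$Y_i\le C\eta^{-1}(|a_i|+|b_i|)+\varepsilon Y_{i-1}. \tag{13}$$

*Step 2: crossing a good cell.* Let $\tilde f$ equal $f$ on $[y_i,y_{i+1}+1]$, and continue it outside by the free recurrence. Then $J_0\tilde f=P_iJ_0f$, so
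$$(J_0+B_i)\tilde f=P_iS-P_iB(1-P_i)f-P_i(B-B_i)P_if+(1-P_i)B_iP_if+B_i(1-P_i)\tilde f .$$
Each term has norm $O(\varepsilon Y_i)$, by the bound on $S$, Lemma 8 and the decay of $B_i$ away from its impurity.

Subtract from $\tilde f$ the translated and reflected solutions (5) with incoming amplitudes $a_i$ on the left and $b_{i+1}$ on the right. For an empty cell these are plane waves. The difference lies in $\ell^2$, so its norm is $O(\varepsilon Y_i/\eta)$. Evaluating it at the two cuts and using (12) gives
$$|a_{i+1}|\le\tau_i|a_i|+C\eta^4Y_{i+1}+C\varepsilon\eta^{-1}Y_i,\qquad|b_i|\le\tau_i|b_{i+1}|+C\eta^4Y_i, \tag{14}$$
where $\tau_i=|\zeta|^{y_{i+1}-y_i}|t|^{|X\cap\mathcal C_i|}$. The bounds on $|\zeta|$ and (12) imply $\varepsilon^{1/2}\le\tau_i\le1-\eta$.

*Step 3: crossing a run of good cells.* Let the cells $j,\dots,k-1$ be good, and put $\Pi_i=\tau_i\cdots\tau_{k-1}$. We claim that
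$$Y_k\le e^{CD}(1+\eta)^{k-j}\,\Pi_j\,Y_j. \tag{15}$$
If $\Pi_j>\eta^2$, this follows from $Y_k\le Y_j$. Otherwise let $k'$ be the last index with $\Pi_{k'}\le\eta^2$, so that $\Pi_{k'}\ge\eta^2\varepsilon^{1/2}$.

Iterating the second inequality of (14) gives $|b_i|\le C(\Pi_i+\eta^3)Y_i$. For $j\le i\le k'$ this is at most $C\eta^2Y_i$. Put $Z_i=|a_i|+\varepsilon Y_{i-1}$. Then (13) gives $Y_i\le C\eta^{-1}Z_i$ in this range. For $j\le i<k'$, the first inequality of (14) becomes
$$Z_{i+1}\le(\tau_i+C\varepsilon\eta^{-2})Z_i+C\eta^3Z_{i+1}.$$
Hence $Z_{i+1}\le(1+\eta)\tau_iZ_i$. Since $Z_j\le CY_j$ and $Y_k\le Y_{k'}\le C\eta^{-1}Z_{k'}$, (15) follows.

Finally, $|G_L|=|f(L)|\le Y_M$. Apply (15) to each of the at most $N+1$ maximal runs, and use the monotonicity of $Y$ across the bad cells. Restoring the factors $|\zeta|$ and $|t|$ of the bad cells costs at most $e^{CD(N+1)}$. ∎

## 4 Quadratic and exponential enhancement

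*Proof of Theorem 2.* On $\Omega$ define
$$\Phi(z,v)=\mathcal E+L\ln|\zeta|+n\ln|t|-\ln|G_L| .$$
This function is superharmonic on $\Omega\subset\mathbb R^4$ and along every holomorphic curve in $\Omega$. By Proposition 7 it is nonnegative on (A) and (B). We bound it from above at $v=0$ and carry that bound to the real reflectionless curve.

*Step 1: the clean chain.* Fix $z_1$ with $(z_1,0)\in\mathcal D_+$. From $(\Lambda_0-U)^{-1}=\frac14J_0^{-1}(\Lambda_0+U)$ we get
$$G_L(z_1,0)=\frac U2\,\frac{\zeta^L}{\zeta^{-1}-\zeta}+O(e^{-\alpha L/2}).$$
Since $t(z_1,0)=1$ and $L$ is large, $\Phi(z_1,0)\le C\mathcal E$.

*Step 2: reaching the complexified curve.* Let $v_1$ have real part at the centre of $I'$ and imaginary part $-c_1/2$. For a small fixed $\delta>0$, the set
$$\mathcal P=\{(E_*(v)+\Delta,\,v):\ |\Delta|\le2\delta,\ |v-v_1|\le\delta\}$$
lies in $\Omega$. The domain $\Omega$ is connected, being a convex domain minus the zero set of a nonzero holomorphic function. We choose (A) to contain a connected open neighbourhood of $\mathcal P\cup\{(z_1,0)\}$. This choice depends only on $U$.

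The mean of $\Phi$ over a ball is at most its value at the centre. As $\Phi\ge0$, every sub-ball of fixed size contains a point where $\Phi$ is at most $C$ times that value. A finite chain of balls starting at $(z_1,0)$ gives $\int_{\mathcal P}\Phi\le C\mathcal E$. So there is $v_2$ with $|v_2-v_1|\le\delta$ for which the integral over $|\Delta|\le2\delta$ is at most $C\mathcal E$.

At $v=v_2$, the mean of $\Phi$ over the circle $|\Delta|=R$ is a concave, nonincreasing function of $\ln R$. It lies between $0$ and $C\mathcal E$ at $R=\delta$ and at $R=2\delta$. At $R=\eta^4$ it is therefore at most $C\mathcal E\ln(1/\eta)$. We fix $\Delta$ with $|\Delta|=\eta^4$ and
$$\Phi(E_*(v_2)+\Delta,\,v_2)\le C\mathcal E\ln(1/\eta).$$

*Step 3: moving along the curve.* The function $v\mapsto\Phi(E_*(v)+\Delta,v)$ is superharmonic and nonnegative on $Q$. The harmonic measure of $Q$ seen from $v_2$ has density at least $c$ on the segment $I-i\eta$ of its boundary. On that segment $|\ln|\zeta||+|\ln|t||\le C\eta$. Hence
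$$\int_I-\ln\big|G_L\big(E_*(v-i\eta)+\Delta,\ v-i\eta\big)\big|\,dv\le C\mathcal E\ln(1/\eta). \tag{16}$$

*Step 4: passing to real parameters.* Let $P_z$ denote the Poisson probability measure on $\mathbb R$ seen from a non-real point $z$. For $\operatorname{Im}z>0$, the function $G_L$ is bounded and holomorphic in $\operatorname{Im}v\le0$.

For real $v$, polarization writes $G_L$ as a difference of two diagonal resolvent elements $F_\pm(z)$. Each takes values in a half-plane, so
$$\int|F_\pm(E+i0)|^{1/2}\,dP_z(E)\le\sqrt2\,|F_\pm(z)|^{1/2}\le C(\operatorname{Im}z)^{-1/2},$$
and $G_L$ belongs to the Hardy class $H^{1/2}$ after a conformal map to the disc. Jensen's inequality, first in $v$ and then in $z$, gives for $\operatorname{Im}z>0>\operatorname{Im}v$
$$\ln|G_L(z,v)|\le\iint\ln|G_L(E+i0,v')|\,dP_z(E)\,dP_v(v').$$
For $\operatorname{Im}z\ge c\eta$, the half-moment bound shows that the $\ln^+$ part of this integral is at most $C\ln(1/\eta)$. Therefore
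$$\iint\ln^-|G_L(E+i0,v')|\,dP_z(E)\,dP_v(v')\le-\ln|G_L(z,v)|+C\ln(1/\eta).$$

Apply this at the points that occur in (16). For each $v\in I$, the product measure has density at least $c\eta^{-2}$ on $\{|v'-v|\le\eta,\ |E-E_*(v')|\le\eta\}$. Integrating over $v\in I$ gives
$$\langle\ln^-|G_L|\rangle_\eta\le C\mathcal E\ln(1/\eta),$$
which is the assertion. ∎

*Proof of Theorem 1.* For independent impurities take $\eta=p^2$. Then $\mathbb EN\le Cp^2L\ln(1/p)$. For separated impurities take $\eta=e^{-cd}$, with $c$ so small that $N=0$. In each case, take expectations in Theorem 2, divide by $L$ and apply Fatou's lemma. This gives the bounds on $\langle1/\xi_2\rangle_\eta$.

It remains to estimate $\lambda_1$. A low-density expansion of $\gamma_1$ is given in [20]. We need uniformity in the energy, for which we use the representation method of [21]. Write
$$\mathsf T_v=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix}.$$
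At $E=0$ the matrix $\mathsf T_0$ is orthogonal, so $\gamma_1(0)$ is at most $C$ times the impurity density. This gives the lower bounds on $\lambda_1$.

For the upper bounds we may assume $|E|\le E_0+4$, since otherwise $\gamma_1\ge c$. Let $g$ be the random transfer matrix of a block of $d$ sites, with $d=2$ for independent impurities. Let $\pi$ be the unitary action of $SL_2(\mathbb R)$ on $L^2$ of the projective line, given by change of variables with the square root of the Jacobian. It satisfies $\langle1,\pi(g)1\rangle\ge\|g\|^{-1}$. Independence of the blocks and Jensen's inequality give
$$\gamma_1\ge-d^{-1}\ln\|\mathbb E\,\pi(g)\| .$$

The matrix $g$ takes the value $g_0=\mathsf T_0^d$ with probability at least $1/3$. It takes each of the values $g_1=\mathsf T_0^{d-1}\mathsf T_v$ and $g_2=\mathsf T_0^{d-2}\mathsf T_v\mathsf T_0$ with probability $p'$, where $p'=p(1-p)$ in the first ensemble and $p'=1/3$ in the second. The matrices $g_0^{-1}g_1$ and $g_0^{-1}g_2$ do not depend on $d$. They are nontrivial unipotent matrices with the distinct fixed directions $(0,1)$ and $(1,E)$. They therefore have no common invariant probability measure on the projective line.

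It follows that
$$\sum_{j=1,2}\|\pi(g_j)f-\pi(g_0)f\|^2\ge c\|f\|^2,$$
uniformly in $E$ and $v\in I$. Otherwise a weak limit of normalized densities $|f|^2$, along a convergent sequence of parameters, would be such a measure.

With $g'$ an independent copy of $g$,
$$\|\mathbb E\,\pi(g)f\|^2=\|f\|^2-\tfrac12\,\mathbb E\|\pi(g)f-\pi(g')f\|^2\le(1-cp')\|f\|^2 .$$
Thus $\gamma_1\ge cp'/d$ at every energy. This gives $\lambda_1\le C/p$ and $\lambda_1\le Cd$ respectively. ∎

## 5 Conclusions

For every nonzero on-site interaction we have exhibited independent, identically distributed potentials in which the pair localization length of the infinite chain reaches Shepelyansky's exponent $2$, up to logarithms. This proved lower bound exceeds the exponents $1.4$–$1.5$ fitted for box disorder in [4]. For separated impurities the enhancement is exponential. No power law can therefore relate $\xi_2$ to $\lambda_1$ across all random potentials.

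The enhancement comes from bound pairs that are scattered appreciably only where two impurities lie close together. This mechanism differs from the ergodic mixing of pair states proposed in [2,3]. The bounds hold for most parameters in a narrow window, and we have not proved a matching upper bound. The asymptotic exponent for box disorder at the band centre and the two-dimensional problem are not settled here.

## References

1. O. N. Dorokhov, Sov. Phys. JETP **71**, 360 (1990).
2. D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994).
3. Y. Imry, Europhys. Lett. **30**, 405 (1995).
4. R. A. Römer, M. Leadbeater and M. Schreiber, arXiv:cond-mat/9908256.
5. F. von Oppen, T. Wettig and J. Müller, Phys. Rev. Lett. **76**, 491 (1996).
6. I. V. Ponomarev and P. G. Silvestrov, Phys. Rev. B **56**, 3742 (1997).
7. D. O. Krimer, R. Khomeriki and S. Flach, JETP Lett. **94**, 406 (2011).
8. K. M. Frahm, Eur. Phys. J. B **89**, 115 (2016).
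9. D. Thongjaomayum, A. Andreanov, T. Engl and S. Flach, arXiv:1908.06643.
10. F. Stellin and G. Orso, arXiv:2007.10708.
11. V. Chulaevsky and Y. Suhov, arXiv:0810.2190.
12. M. Aizenman and S. Warzel, arXiv:0809.3436.
13. T. Ekanga, arXiv:1312.4180.
14. D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).
15. M. Turek and W. John, arXiv:cond-mat/0305350.
16. V. L. Bulatov and P. E. Kornilovitch, arXiv:cond-mat/0502640.
17. J. M. Zhang, D. Braak and M. Kollar, arXiv:1205.6431 and arXiv:1210.6767.
18. M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
19. L. Rosenberg, L. Spruch and T. F. O'Malley, Phys. Rev. **118**, 184 (1960).
20. H. Schulz-Baldes, arXiv:math-ph/0607027.
21. C. Shubin, R. Vakilian and T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).
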